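\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{The Miller--Morita--Mumford classes of the mapping class group for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuno proved that the signature class is torsion on $\Pi(d)$, the mapping class group for plane curves of degree $d$. For $d\ge 4$ we prove that every Miller--Morita--Mumford class is torsion in the group cohomology of $\Pi(d)$, and we find its exact order. More precisely, an integral polynomial in these classes vanishes if and only if it vanishes on three explicit cyclic subgroups. In particular the monodromy kills the rational cohomology of the mapping class group in all positive degrees of the stable range. We also compute $H_2(\Pi(d);\Z)$.
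\end{abstract}

\noindent \textbf{Introduction.}\\
The mapping class group $\Gamma_g$ of a closed oriented surface of genus $g$ carries the \textit{Miller--Morita--Mumford classes} $\kappa_i\in H^{2i}(\Gamma_g;\Z)$, $i\ge 1$. Up to sign, $\kappa_1$ is three times the class of the signature cocycle $\tau_g$ of W.\ Meyer \cite{Me}.

In \cite{Ku1} Y.\ Kuno studied the fundamental group $\Pi(d)$ of the classifying space $X$ for families of smooth plane curves of degree $d$, together with the monodromy $\rho\colon\Pi(d)\to\Gamma_g$, $g=\frac12(d-1)(d-2)$. He proved that $\rho^*[\tau_g]=0$ in $H^2(\Pi(d);\Q)$ and that $H_1(\Pi(d);\Z)$ is cyclic of order $\gcd(3,d)(d-1)^2$. Hence $\rho^*\tau_g$ has a unique rational primitive, the Meyer function. He later extended the vanishing to curves cut out on a projective variety by linear subspaces \cite{Ku2}, and N.\ Salter \cite{Sa} used it to show that many monodromy kernels are infinite. These results concern degree two. By contrast the hyperelliptic mapping class group, which served as their model, is $\Q$-acyclic by F.\ Cohen \cite{Co} and N.\ Kawazumi \cite{Ka1}. There all the classes $\kappa_i$ are torsion, and they were studied integrally in \cite{Ka2}.

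In this paper we determine all the classes $\rho^*\kappa_i$, with integer coefficients, for every $d\ge4$. Our main results are Theorem \ref{thm:detect} and Theorem \ref{thm:order}. The first says that the ring generated by these classes is detected on three cyclic subgroups of $\Pi(d)$, which gives all relations among them. The second says that the order of $\rho^*\kappa_i$ in $H^{2i}(\Pi(d);\Z)$ is exactly
$$\frac{d-1}{\gcd(d-1,i+1)}\,\varepsilon_i\quad(i\ \text{odd}),\qquad
\frac{(d-1)^2(d-2)}{\gcd(4,d+1)}\,\varepsilon_i\quad(i\ \text{even}),$$
where $\varepsilon_i=(d^2-3d+3)/\gcd(3,d)$ if $3$ divides $i$, and $\varepsilon_i=1$ otherwise. Kuno's vanishing theorem is the finiteness of this order for $i=1$. It follows that $\rho^*$ is zero on $H^k(\Gamma_g;\Q)$ for $0<k\le d(d-3)/3$ (Corollary \ref{cor:stable}). We also carry Kuno's computation of $H_1$ one degree further: $H_2(\Pi(d);\Z)\cong\Z/\gcd(d,6)\Z$ (Theorem \ref{thm:H2}). This last result rests on the computation of a Brauer group by A.\ Di Lorenzo and R.\ Pirisi \cite{DP}.

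The higher classes need a new argument for the following reason. On the \textit{space} $X$, their rational vanishing follows from the relations in the equivariant Chow ring found by D.\ Fulghesu and A.\ Vistoli \cite{FV}; see also \cite{DFV} for $d=4$. But for a general space the map $H^k(\pi_1(X))\to H^k(X)$ is injective only for $k\le2$. A relation on $X$ therefore passes to the \textit{group} automatically for $\kappa_1$, and for no other $\kappa_i$. We make no assumption on the higher homotopy groups of $X$.

We start from the classical identity obtained by restricting the diagonal of $\PP^2\times\PP^2$ to the square of a curve $C$. It is the identity that makes the Faber--Pandharipande cycle, studied in \cite{GG}, vanish on a plane curve. The obstruction to extending it from $X$ to $K(\Pi(d),1)$ is a homomorphism from $\pi_2(X)$ to the torsion-free group $H^1(C)$. In Proposition \ref{prop:key} we show that $d$ times this obstruction is zero. The expectation that a relation of low degree with twisted coefficients should control all the $\kappa_i$ comes from the work of N.\ Kawazumi and S.\ Morita \cite{KM}. The use of cyclic subgroups to detect these classes follows N.\ Kawazumi and T.\ Uemura \cite{KU}.

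The full analogue of the theorem of Cohen and Kawazumi is false: for $d=4$ the map $\rho^*$ is non-zero on $H^6(\Gamma_3;\Q)$ (Proposition \ref{prop:quartic}). We have not been able to decide whether $\Pi(d)$ itself is $\Q$-acyclic in a range of degrees growing with $d$.

\section{Definitions}
We fix $d\ge4$ and put
$$g=\tfrac12(d-1)(d-2),\qquad q=d-1,\qquad m=d^2-3d+3.$$
Cohomology has integer coefficients unless others are written.

Let $\varpi\colon Y\to S$ be a continuous family of compact Riemann surfaces over a CW complex. We write $T$ for its vertical tangent bundle, $e=c_1(T)$, and $\kappa_i=\varpi_*(e^{i+1})$, where $\varpi_*$ is integration along the fiber. Put $Y^2=Y\times_SY$ and let $\pr\colon Y^2\to Y$ be the first projection. A class or a bundle on $Y$ keeps its name when pulled back by $\pr$, and receives a prime when pulled back by the second projection. The diagonal $\Delta\subset Y^2$ defines a line bundle $\mathcal{O}(\Delta)$ with a canonical section $s_\Delta$, and $\mathcal{O}(\Delta)|_\Delta=T$. We put $\delta=c_1(\mathcal{O}(\Delta))$. Then
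\begin{equation}\label{eq:rules}
\delta^2=\delta e,\qquad \pr_*\delta=1,\qquad \pr_*(x')=\varpi^*\varpi_*x,
\end{equation}
and $\delta y=0$ for every class $y$ that vanishes on $\Delta$.

Let $\PP(d)$ be the projective space of plane curves of degree $d$, and $D$ the locus of singular curves. Let $X$ be a CW model for the Borel construction
$$EPGL(3)\times_{PGL(3)}(\PP(d)\setminus D).$$
Following \cite{Ku1} we put $\Pi(d)=\pi_1(X)$. Over $X$ there are a $\PP^2$ bundle $\mathcal{P}$ and a family of smooth curves $\pi\colon E\to X$ with $E\subset\mathcal{P}$. Its monodromy is $\rho\colon\Pi(d)\to\Gamma_g$. We denote a fiber by $C$, and the positive generator of $H^2(C)$ by $\omega$. Let $N$ be the normal bundle of $E$ in $\mathcal{P}$, and put
$$n=c_1(N),\qquad t=e+n,\qquad \theta=de+(d-3)n=dt-3n.$$
We have $\pi_*n=d^2$ and $\pi_*t=3d$.

Locally over $X$, a point of $E^2$ is a pair $(\ell,\ell')$ of lines in $\C^3$. Scalar matrices act trivially on
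$$\Xi=\Hom(\ell',\ell),\qquad W=\Hom(\ell',\C^3),$$
so these are vector bundles on $E^2$. The bundle $\Xi$ is canonically trivial on $\Delta$. Put $\xi=c_1(\Xi)$. Up to factors which depend only on the point of the base, $N$ is $\ell^{-d}$ and $T\otimes N$ is $\ell^{-3}$. Thus $N'\cong N\otimes\Xi^d$ and $T'\otimes N'\cong T\otimes N\otimes\Xi^3$, and we have
\begin{equation}\label{eq:linear}
\begin{gathered}
n'=n+d\xi,\qquad e'=e+(3-d)\xi,\\
\xi|_\Delta=0,\qquad \xi|_{C\times C}=d(\omega'-\omega),\qquad \iota^*\xi=-\xi,
\end{gathered}
\end{equation}
where $\iota$ interchanges the two factors. We reduce the structure group of $\mathcal{P}$ to $PU(3)$. Taking orthogonal complements gives $\C^3=\ell\otimes(\C\oplus T\oplus N)$, hence
\begin{equation}\label{eq:split}
W=\Xi\oplus Q,\qquad Q=\Xi\otimes(T\oplus N).
\end{equation}

Finally we introduce three cyclic groups $K_\nu$ of roots of unity. Each acts on a smooth curve of degree $d$ by $\zeta\cdot[x:y:z]=[\zeta x:\zeta^{b_\nu}y:z]$:
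$$\begin{array}{c|c|c|c}
\nu & |K_\nu| & \text{equation of the curve} & b_\nu\\ \hline
1 & q^2 & x^d+xy^{d-1}+yz^{d-1} & d\\
2 & d(d-2) & x^d+y^{d-1}z+yz^{d-1} & d\\
3 & m & x^{d-1}z+xy^{d-1}+yz^{d-1} & d-1
\end{array}$$
In each case $[0:0:1]$ is a fixed point of the curve, with tangent line $y=0$. We obtain a map $BK_\nu\to E$, and hence a homomorphism $K_\nu\to\Pi(d)$. It is injective, because $K_\nu$ injects into $\Gamma_g$. We have $H^*(K_\nu)=\Z[w]/(|K_\nu|w)$, where $w$ is the pull back of $e$. The pull back of $n$ is $b_\nu w$.

\section{The secant relation}
The inclusion $\ell'\subset\C^3$ is a nowhere vanishing section $s$ of $W$. Write $s=(s_0,s_1)$ according to (\ref{eq:split}). On $\Delta$ we have $s_0=1$. Regarded as a section of $\Hom(\ell',\C^3/\ell)$, the section $s_1$ is holomorphic on each fiber $C\times C$. It vanishes exactly on $\Delta$, and its normal derivative there is the inclusion $T\subset T\oplus N$. Therefore
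$$\sigma=s_1/s_\Delta$$
is a nowhere vanishing section of $Q(-\Delta)=Q\otimes\mathcal{O}(\Delta)^{-1}$. On $\Delta$ this bundle is $\C\oplus(T^{-1}\otimes N)$, and $\sigma=(1,0)$ there. By (\ref{eq:rules}) and $\delta\xi=0$,
\begin{equation}\label{eq:euler}
c_2(Q(-\Delta))=(\xi+e-\delta)(\xi+n-\delta)=(\xi+e)(\xi+n)-\delta n.
\end{equation}
Thus on $E^2$ we have the \textit{secant relation}
\begin{equation}\label{eq:secant}
(\xi+e)(\xi+n)=\delta n.
\end{equation}

We shall use its consequences twice, first over $X$ and then over $K(\Pi(d),1)$, so we state them for an arbitrary family. For $i\ge1$ define
$$f_i(u,v)=u^i+\frac{(d-2)^{i+1}u^i(v-du)+(d-1)\bigl(u+(d-3)v\bigr)^{i+1}}{u-v}.$$
The numerator vanishes for $u=v$, so $f_i\in\Z[u,v]$ is homogeneous of degree $i$. For example $f_1=-(d-1)(d-3)(du+(d-3)v)$.

\begin{prop}\label{prop:formal}
Let $\varpi\colon Y\to S$ be a family of genus $g$. Suppose that $n\in H^2(Y)$ and $\xi\in H^2(Y^2)$ satisfy (\ref{eq:linear}) and (\ref{eq:secant}). Then in $H^*(Y)$ we have
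$$\varpi^*\kappa_i=f_i(e,n),\qquad q^2\bigl(de+(d-3)n\bigr)=0,\qquad q(n-de)\bigl(n-(d-1)e\bigr)=0.$$
\end{prop}
\begin{proof}
Multiplying (\ref{eq:secant}) by $\xi$ gives $\xi(\xi+e)(\xi+n)=0$. We have $\pr_*1=0$ and $\pr_*\xi=d$, and applying $\pr_*$ to (\ref{eq:secant}) gives $\pr_*\xi^2=-de-(d-1)n$. Hence, for any polynomial $\varphi(\xi)$ with coefficients in $\Z[e,n]$,
\begin{equation}\label{eq:push}
\pr_*\varphi(\xi)=\frac{\varphi(0)}{e}+\frac{n-de}{e(e-n)}\,\varphi(-e)+\frac{d-1}{e-n}\,\varphi(-n).
\end{equation}
Here the right hand side is first simplified to a polynomial, with $e$ and $n$ treated as indeterminates. Indeed, it is $\Z[e,n]$-linear in $\varphi$, vanishes on multiples of $\xi(\xi+e)(\xi+n)$, and has the required values on $1,\xi,\xi^2$. Taking $\varphi=(e')^{i+1}=(e+(3-d)\xi)^{i+1}$ gives the first formula.

Applying $\iota^*$ to (\ref{eq:secant}) gives $(e'-\xi)(n'-\xi)=\delta n'=\delta n$. Subtract this from (\ref{eq:secant}) and use (\ref{eq:linear}). The result is
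$$\psi(\xi):=\xi\bigl(m\xi-(d-2)e+(d-1)n\bigr)=0.$$
We have $m+d-2=q^2$ and $m-d=q(d-3)$. So (\ref{eq:push}) gives
\begin{align*}
\pr_*\psi&=-q^2\bigl(de+(d-3)n\bigr),\\
\pr_*\bigl((\xi+n)\psi\bigr)&=q(n-de)\bigl(n-(d-1)e\bigr),
\end{align*}
and the other two formulas follow.
\end{proof}

We record the arithmetic of the polynomials $f_i$.

\begin{lem}\label{lem:cong}
The following congruences hold.\\
$(1)$ $f_i(1,d)\equiv1-(-d)^{i+1} \pmod{q^2}$.\\
$(2)$ $f_i(1,d)\equiv1-(1-d)^{i+1} \pmod{d(d-2)}$.\\
$(3)$ $f_i(1,d-1)\equiv1+(d-2)^i+(d-2)^{2i}\pmod m$.\\
$(4)$ $f_i(1,d-1)\equiv(d-2)^if_i(1,d)\pmod{q^2}$.\\
$(5)$ $f_i(u,v)\equiv(1+(-1)^i)u^i\pmod q$.
\end{lem}
\begin{proof}
Substitution gives
$$f_i(1,d)=1-(d^2-3d+1)^{i+1},\quad f_i(1,d-1)=1+(d-2)^i-q(d-2)^{2i+1}.$$
Since $d^2-3d+1=q^2-d=d(d-2)+1-d$ and $q(d-2)=m-1$, we get (1), (2) and (3). Modulo $q^2$ we have $-d(d-2)\equiv1$ and $q(d-2)^{2i+1}\equiv-q$, so both sides of (4) are congruent to $d+(d-2)^i$. Modulo $q$ the numerator in the definition of $f_i$ is $(-1)^iu^i(u-v)$. As $u-v$ is not a zero divisor in $(\Z/q\Z)[u,v]$, this proves (5).
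\end{proof}

\section{The secant relation over $K(\Pi(d),1)$}
We construct $B=K(\Pi(d),1)$ by attaching cells of dimension at least $3$ to $X$. The family $E$ is pulled back from the universal curve over the Borel construction of Teichm\"uller space. The latter is a $K(\Gamma_g,1)$, so $E$ extends to a family $\pi\colon\hE\to B$. Its Miller--Morita--Mumford classes are $\rho^*\kappa_i\in H^{2i}(\Pi(d))$. We are not given any embedding of $\hE$ in a $\PP^2$ bundle. This section proves the following substitute.

\begin{prop}\label{prop:key}
The classes $n$ and $\xi$ extend to $\hE$ and $\hE^2$, and the extensions satisfy (\ref{eq:linear}) and (\ref{eq:secant}). Moreover, there is a class $\gamma\in H^4(B)$ such that
$$\pi^*\gamma=t^2-3en,\qquad \pi_*(t^3)=9d\,\gamma.$$
\end{prop}

The second assertion is needed only for the primes dividing $d$.

Let $\widetilde B$ be the universal cover of $B$. It is contractible and contains the universal cover $\widetilde X$ of $X$. We fix a trivialization $\widetilde B\times C$ of the pull back of $\hE$, and put
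$$J^k=H^k(\widetilde B,\widetilde X).$$
Then $J^k=0$ for $k\le2$, and $J^3=\Hom(\pi_2(X),\Z)$ is torsion-free. From now on $\Delta$ is the diagonal of $\hE^2$, and
$$A=E^2\cup\Delta\subset\hE^2.$$

\begin{lem}\label{lem:pair}
We have $H^k(\hE^2,A)=0$ for $k\le3$. Pulling back to $\widetilde B$ embeds $H^4(\hE^2,A)$ in the group of classes
$$\sum_{j=1}^{2g}r_j(a_j'-a_j)\in J^3\otimes H^1(C\times C),\qquad r_j\in J^3,$$
where $a_1,\dots,a_{2g}$ is a basis of $H^1(C)$.
\end{lem}
\begin{proof}
The pair $(\hE^2,A)$ is covered by $(\widetilde B,\widetilde X)\times(C\times C,\Delta_C)$, where $\Delta_C$ is the diagonal of $C\times C$. The group $H^*(C\times C,\Delta_C)$ is the kernel of the restriction $H^*(C\times C)\to H^*(C)$. It is free, it vanishes in degree $0$, and it has the basis $a_j'-a_j$ in degree $1$. The lemma follows from the K\"unneth formula and the Cartan--Leray spectral sequence of the covering.
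\end{proof}

\begin{lem}\label{lem:extend}
The bundle $N$ extends to $\hE$. The bundle $\Xi$, with its trivialization on the diagonal, extends to $\hE^2$. The extensions satisfy (\ref{eq:linear}).
\end{lem}
\begin{proof}
The pairs $(\hE,E)$ and $(\hE^2,E^2)$ have no homology in degrees at most $2$. In particular $H^3(\hE,E)$ is torsion-free. The obstruction to extending $N$ is the image $\partial n$ of $n$ in this group. By Proposition \ref{prop:formal} applied to $E\to X$, we have $q^2\theta=0$ on $E$. Since $\partial e=0$, this gives $q^2(d-3)\partial n=0$. Hence $\partial n=0$.

Extend $\Xi$ to $A$ by the trivial bundle on $\Delta$. The obstruction to extending it further lies in $H^3(\hE^2,A)=0$. The identities (\ref{eq:linear}) persist because $H^2(\hE^2)\to H^2(E^2)$ is injective.
\end{proof}

We now define $Q$ and $W$ on $\hE^2$ by (\ref{eq:split}). We extend $s_0$ and $\sigma$ from $E^2$ to $A$ by putting $s_0=1$ and $\sigma=(1,0)$ on $\Delta$. Then $\sigma$ and $s=(s_0,s_\Delta\sigma)$ vanish nowhere on $A$. So they define relative Euler classes
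$$R=\eu(Q(-\Delta),\sigma)\in H^4(\hE^2,A),\qquad \eu(W,s)\in H^6(\hE^2,A).$$
By (\ref{eq:euler}), the secant relation on $\hE^2$ will follow from $R=0$.

\begin{lem}\label{lem:product}
$\eu(W,s)=\xi\cup R$.
\end{lem}
\begin{proof}
Extend $s_0$ and $\sigma$ in any way to continuous sections on $\hE^2$. Their common zero set $O$ is closed and disjoint from $A$. Since $s_0=1$ on $\Delta$, the set $O$ is also the zero set of $(s_0,s_\Delta\sigma)$. Thus both $(W,s)$ and $(\Xi\oplus Q(-\Delta),(s_0,\sigma))$ have Euler classes in $H^6(\hE^2,\hE^2\setminus O)$. By excision these can be compared on $\hE^2\setminus\Delta$. There multiplication by $s_\Delta$ identifies the two bundles and their sections, so the two classes are equal. By the multiplicativity of Thom classes, the image of the second in $H^6(\hE^2,A)$ is $\xi\cup R$.
\end{proof}

We shall compute $\eu(W,s)$ in a second way, on an auxiliary space. Let $Z$ be the mapping cylinder of $\pi\colon E\to X$, and put
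$$M=\hE\cup_EZ.$$
Let $\mu\colon M\to B$ be $\pi$ on $\hE$, and the retraction $Z\to X\subset B$ on $Z$. Over $E$ we have identified $\pi^*\mathcal{P}$ with $\PP(\C\oplus T\oplus N)$, and the latter is now defined on $\hE$. Gluing it to the pull back of $\mathcal{P}$ to $Z$ gives a $\PP^2$ bundle $\mathcal{P}_M$ on $M$. Let $\widetilde M$ be the pull back of the covering $\widetilde B\to B$ to $M$.

\begin{lem}\label{lem:join}
For reduced cohomology we have $\widetilde H^*(\widetilde M)\cong J^*\otimes\widetilde H^*(C)$. In particular $\widetilde H^k(\widetilde M)=0$ for $k\le3$, and $H^4(\widetilde M)$ is torsion-free. The sequence
$$0\to H^4(B)\stackrel{\mu^*}{\longrightarrow}H^4(M)\to H^4(\widetilde M)$$
is exact, and $\mu^*\colon H^2(B;G)\to H^2(M;G)$ is bijective for every abelian group $G$.
\end{lem}
\begin{proof}
Let $\widetilde Z\simeq\widetilde X$ be the preimage of $Z$. By excision
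$$H^*(\widetilde M,\widetilde Z)=H^*(\widetilde B\times C,\widetilde X\times C)=J^*\otimes H^*(C).$$
By naturality for $(\widetilde M,\widetilde Z)\to(\widetilde B,\widetilde X)$, the connecting homomorphism maps $\widetilde H^{k-1}(\widetilde Z)$ isomorphically onto $J^k\otimes1$. This gives the first assertion. The same argument shows that $\widetilde H^k(\widetilde M;G)=0$ for $k\le3$ with any coefficients. The rest follows from the Cartan--Leray spectral sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Consider the family $E_M=\mu^*\hE$ over $M$. It is the union of $\hE^2$, fibered by $\pr$, and the mapping cylinder $Z'$ of the second projection $E^2\to E$. The two parts meet in $E^2$. On $E^2$ the bundle $W=\Hom(\ell',\C^3)$ and its section $s$ are pulled back by the second projection, so they extend over $Z'$. We obtain a bundle $W$ of rank $3$ on $E_M$, and $\PP(W)$ is the pull back of $\mathcal{P}_M$. By Lemma \ref{lem:product}, $c_3(W)$ is the image of $\xi\cup R$ under
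\begin{equation}\label{eq:maps}
H^6(\hE^2,A)\to H^6(\hE^2,E^2)\cong H^6(E_M,Z')\to H^6(E_M).
\end{equation}
Let $t'$ denote the pull back of $t$ by the bundle map $E_M\to\hE$. Then $c_1(W)=t'$, because this holds on $Z'$ and $H^2(E_M,Z')=0$.

We now pass to the covering $\widetilde M\times C$ of $E_M$, where primes refer to the factor $C$. Since $H^3(\widetilde M)=0$, the pull back of $\mathcal{P}_M$ to $\widetilde M$ is the projectivization of a vector bundle $V$. Hence $W\cong V\otimes L$ for a line bundle $L$ on $\widetilde M\times C$. We have $c_1(V)=0$ and $H^2(\widetilde M\times C)=\Z\omega'$. Comparing first Chern classes gives $c_1(L)=d\omega'$. Therefore
\begin{equation}\label{eq:first}
c_3(W)=c_3(V)+d\,c_2(V)\,\omega'.
\end{equation}
On the other hand, write the pull back of $R$ as $\sum r_j(a_j'-a_j)$, as in Lemma \ref{lem:pair}. The pull back of $\xi$ to $\widetilde B\times C\times C$ is $d(\omega'-\omega)$. So (\ref{eq:maps}) gives
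\begin{equation}\label{eq:second}
c_3(W)=-d\sum_j(r_ja_j)\,\omega'-d\sum_j(r_j\omega)\,a_j',
\end{equation}
where $r_ja_j\in H^4(\widetilde M)$ and $r_j\omega\in H^5(\widetilde M)$ are understood through Lemma \ref{lem:join}.

The right hand side of (\ref{eq:first}) has no K\"unneth component in $H^5(\widetilde M)\otimes H^1(C)$. Hence $d\,r_j\omega=0$ for each $j$, and $d\,r_j=0$ by Lemma \ref{lem:join}. Since $J^3$ is torsion-free, $r_j=0$. By Lemma \ref{lem:pair} we conclude that $R=0$. This proves the secant relation on $\hE^2$.

It also follows that $c_3(W)=0$ on $E_M$. Then (\ref{eq:first}) gives $d\,c_2(V)=0$, so $c_2(V)=0$ because $H^4(\widetilde M)$ is torsion-free. Let $\gamma_2\in H^4(M)$ and $\gamma_3\in H^6(M)$ be the characteristic classes of $\mathcal{P}_M$ defined in the Appendix. By Lemma \ref{lem:app}, the pull back of $\gamma_2$ to $\widetilde M$ is $c_1(V)^2-3c_2(V)=0$. So $\gamma_2=\mu^*\gamma$ for some $\gamma\in H^4(B)$, by Lemma \ref{lem:join}. On $\hE\subset M$ we have $\mathcal{P}_M=\PP(\C\oplus T\oplus N)$, and therefore $\pi^*\gamma=t^2-3en$.

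Finally, Lemma \ref{lem:app} gives
$$(t')^3-3\gamma_2t'+\gamma_3=27c_3(W)=0$$
on $E_M$. Integrating along the fiber of $E_M\to M$ and using $\pi_*t=3d$, we obtain $\mu^*(\pi_*(t^3)-9d\gamma)=0$. Since $\mu^*$ is injective on $H^4(B)$, the proof is complete.
\end{proof}

\section{Main theorems}
Recall from section 1 the cyclic subgroups $K_1,K_2,K_3$ of $\Pi(d)$, of orders $(d-1)^2$, $d(d-2)$ and $d^2-3d+3$.

\begin{thm}\label{thm:detect}
Let $d\ge4$ and $j\ge1$. Let $x\in H^{2j}(\Pi(d);\Z)$ be a polynomial with integer coefficients in the classes $\rho^*\kappa_i$. Then $x=0$ if and only if its restrictions to $K_1$, $K_2$ and $K_3$ vanish. The restriction of $\rho^*\kappa_i$ is
$$\begin{cases}
\bigl(1-(-d)^{i+1}\bigr)w^i & \text{on } K_1,\\
\bigl(1-(1-d)^{i+1}\bigr)w^i & \text{on } K_2,\\
\bigl(1+(d-2)^i+(d-2)^{2i}\bigr)w^i & \text{on } K_3.
\end{cases}$$
\end{thm}

\begin{thm}\label{thm:order}
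Let $d\ge4$ and $i\ge1$. Put $\varepsilon_i=(d^2-3d+3)/\gcd(3,d)$ if $3$ divides $i$, and $\varepsilon_i=1$ otherwise. The order of $\rho^*\kappa_i$ in $H^{2i}(\Pi(d);\Z)$ is
$$o_i=\begin{cases}
\dfrac{d-1}{\gcd(d-1,i+1)}\,\varepsilon_i & \text{if $i$ is odd},\\[3mm]
\dfrac{(d-1)^2(d-2)}{\gcd(4,d+1)}\,\varepsilon_i & \text{if $i$ is even}.
\end{cases}$$
In particular $\rho^*\kappa_i=0$ in $H^{2i}(\Pi(d);\Q)$ for all $i\ge1$.
\end{thm}

In the proofs we write $\kappa_i$ for $\rho^*\kappa_i\in H^{2i}(B)$. By Proposition \ref{prop:key}, the conclusions of Proposition \ref{prop:formal} hold for $\hE\to B$. The map $BK_\nu\to B$ factors through $\hE$, and so $\kappa_i$ restricts to $f_i(1,b_\nu)w^i$ on $K_\nu$. The formulas in Theorem \ref{thm:detect} thus follow from Lemma \ref{lem:cong} (1)--(3). For the detection statement we need two lemmas. The first will handle the primes not dividing $d$, and the second the remaining ones.

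\begin{lem}\label{lem:pointed}
Let $x$ be as in Theorem \ref{thm:detect}. If $x$ vanishes on $K_1$, $K_2$ and $K_3$, then $\pi^*x=0$ in $H^{2j}(\hE)$.
\end{lem}
\begin{proof}
Write $x=\Phi(\kappa_1,\kappa_2,\dots)$ with $\Phi$ weighted homogeneous, and put $F=\Phi(f_1,f_2,\dots)\in\Z[u,v]$. Then $F$ is homogeneous of degree $j$, and $\pi^*x=F(e,n)$. By assumption $F(1,d)$ is divisible by the coprime integers $q^2$ and $d(d-2)$, and $F(1,d-1)$ is divisible by $m$.

If $j=1$, then $F=c\,(du+(d-3)v)$ for an integer $c$, and $F(1,d)=c\,d(d-2)$. So $q^2$ divides $c$, and $\pi^*x=c\theta=0$.

Suppose $j\ge2$. By Lemma \ref{lem:cong} (4),
$$F(1,d-1)\equiv(d-2)^jF(1,d)\equiv0\pmod{q^2}.$$
As $q$ and $m$ are coprime, $q^2m$ divides $F(1,d-1)$. By Lemma \ref{lem:cong} (5), $F$ is congruent modulo $q$ to $cu^j$ for some integer $c$. Here $c\equiv F(1,d)\equiv0$, so all coefficients of $F$ are divisible by $q$.

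Put $u_1=n-(d-1)e$ and $u_2=de-n$, so that $e=u_1+u_2$ and $n=du_1+(d-1)u_2$. Then
$$F(e,n)=F(1,d)\,u_1^j+F(1,d-1)\,u_2^j+q\,u_1u_2\,F_0(u_1,u_2)$$
for an integral polynomial $F_0$. The two relations in Proposition \ref{prop:formal} read
$$q^2\bigl(d(d-2)u_1+mu_2\bigr)=0,\qquad q\,u_1u_2=0.$$
They imply $q^2d(d-2)u_1^2=0$ and $q^2mu_2^2=0$. Hence each of the three terms of $F(e,n)$ vanishes.
\end{proof}

\begin{lem}\label{lem:local}
Let $p$ be a prime dividing $d$, and put $k=d/3\in\Z_{(p)}$. After tensoring cohomology with $\Z_{(p)}$, there is a class $\beta\in H^4(B)$ such that $\pi^*\beta=t^2$, $3d(d-2)\beta=0$, and
$$\kappa_i=\begin{cases}0&\text{if $i$ is odd},\\ 3d(1-k)^{i+1}\beta^{i/2}&\text{if $i$ is even}.\end{cases}$$
\end{lem}
\begin{proof}
Since $q$ is a unit of $\Z_{(p)}$, we have $3(kt-n)=\theta=0$. We claim that
$$kt-n=\pi^*\lambda\quad\text{for some }\lambda\in H^2(B)\text{ with }3\lambda=0.$$
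If $p\ne3$ we take $\lambda=0$. If $p=3$, then $k$ is an integer, and the line bundle $(\det T_{\mathcal{P}/X})^k\otimes\mathcal{O}(-E)$ is trivial on the fibers of $\mathcal{P}$. Its first Chern class therefore comes from a class $\lambda\in H^2(X)$, and $\pi^*\lambda=kt-n$ on $E$. As $d^2\lambda=\pi_*(n\,\pi^*\lambda)$, the class $\lambda$ is torsion. The groups $H^2(X)$ and $H^2(B)$ have the same torsion subgroup $\mathrm{Ext}(H_1(\Pi(d)),\Z)$, which has order $3q^2$ by \cite[Theorem 4.2]{Ku1}. So $\lambda$ comes from $B$, and $3\lambda=0$ after localization at $3$. The equality $\pi^*\lambda=kt-n$ holds on $\hE$ because $H^2(\hE)\to H^2(E)$ is injective. This proves the claim.

Now $e=(1-k)t+\pi^*\lambda$ and $n=kt-\pi^*\lambda$. For the class $\gamma$ of Proposition \ref{prop:key} we get
$$\pi^*\gamma=t^2-3en=(1-3k+3k^2)\,t^2=\tfrac m3\,t^2.$$
The coefficient is congruent to $1$ modulo $p$, so we may put $\beta=\frac3m\gamma$. Then $t^2=\pi^*\beta$, and the projection formula gives
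$$\pi_*(t^{2l})=0,\qquad\pi_*(t^{2l+1})=3d\,\beta^l\qquad(l\ge0).$$
Expand $\kappa_i=\pi_*\bigl(((1-k)t+\pi^*\lambda)^{i+1}\bigr)$. All terms containing $\lambda$ vanish because $3\lambda=0$, and we obtain the stated formula for $\kappa_i$. Finally, Proposition \ref{prop:key} gives
$$3d\beta=\pi_*(t^3)=9d\gamma=3dm\beta.$$
Since $m-1=q(d-2)$, it follows that $3d(d-2)\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Suppose that $x$ vanishes on the three subgroups. By Lemma \ref{lem:pointed}, $d^2x=\pi_*(n\,\pi^*x)=0$. So it suffices to show that $x$ vanishes after localization at each prime $p$ dividing $d$.

If $p$ is odd, then $d-2$ is a unit of $\Z_{(p)}$, and all $\kappa_i$ vanish by Lemma \ref{lem:local}. Let $p=2$. By the same lemma $x=0$ if $j$ is odd, while $x=c\beta^{j/2}$ with $c\in\Z_{(2)}$ if $j$ is even. Moreover $d(d-2)\beta=0$. The restriction of $\beta$ to $K_2$ is that of $t^2$, namely $(d+1)^2w^2$, and $d+1$ is odd. Since $x$ vanishes on $K_2$, we have $c\in d(d-2)\Z_{(2)}$. Hence $x=0$.
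\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Theorem \ref{thm:detect}, the order of $\kappa_i$ is the least common multiple of the orders of its three restrictions.

On $K_1$ we use $(-d)^{i+1}\equiv(-1)^{i+1}(1+(i+1)q)$ modulo $q^2$. For odd $i$ the restriction is $-(i+1)q\,w^i$, of order $q/\gcd(q,i+1)$. For even $i$ it is $(2+(i+1)q)w^i$. The greatest common divisor of $q^2$ and $2+(i+1)q$ is then $1$ if $q$ is odd, $2$ if $q\equiv0$ modulo $4$, and $4$ if $q\equiv2$ modulo $4$. In each case it equals $\gcd(4,d+1)$. So the order is $q^2/\gcd(4,d+1)$.

On $K_2$ we have $(1-d)^2\equiv1$ modulo $d(d-2)$. The restriction is $0$ for odd $i$. For even $i$ it is $d\,w^i$, of order $d-2$.

On $K_3$ we have $1+(d-2)+(d-2)^2=m$, and so $(d-2)^3\equiv1$ modulo $m$. The restriction is $3w^i$ if $3$ divides $i$, and $0$ otherwise. Since $\gcd(3,m)=\gcd(3,d)$, its order is $\varepsilon_i$.

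The integers $q$, $d-2$ and $m$ are pairwise coprime. The order of $\kappa_i$ is therefore the product of the three orders.
\end{proof}

\section{Consequences of the main theorems}
The first values of the order $o_i$ are as follows.
$$\begin{array}{c|cccccc}
 & o_1&o_2&o_3&o_4&o_5&o_6\\ \hline
d=4&3&18&21&18&1&126\\
d=5&2&24&13&24&2&312\\
d=6&5&100&35&100&5&700
\end{array}$$
Theorem \ref{thm:order} provides analogues of the Meyer function in every odd degree. Any integral cocycle representing $\rho^*\kappa_i$ is the coboundary of a $(2i-1)$-cochain of $\Pi(d)$ with values in $\frac1{o_i}\Z$, and no smaller denominator suffices. We do not assert uniqueness for $i>1$. For $i=1$ the denominator agrees with that of three times the value $-(d+1)/(3(d-1))$ of the Meyer function on a loop around $D$, found in \cite[Proposition 5.1]{Ku1}.

The theorems apply to every surface bundle whose monodromy factors through $\rho$, whether or not the bundle can be realized as a family of plane curves. They also have the following consequence.

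\begin{cor}\label{cor:stable}
For $d\ge4$ the homomorphism $\rho^*\colon H^k(\Gamma_g;\Q)\to H^k(\Pi(d);\Q)$ is zero for $0<k\le d(d-3)/3$.
\end{cor}
\begin{proof}
By the theorem of Madsen and Weiss \cite{MW}, and Harer's stability theorem \cite{Ha} in the range of \cite{Bo}, the space $H^k(\Gamma_g;\Q)$ is spanned by monomials in the $\kappa_i$ for $k\le(2g-2)/3$. Here $2g-2=d(d-3)$. Now apply Theorem \ref{thm:order}.
\end{proof}

Some restriction on $k$ is necessary, as known results on genus $3$ show.

\begin{prop}\label{prop:quartic}
The homomorphism $\rho^*\colon H^6(\Gamma_3;\Q)\to H^6(\Pi(4);\Q)$ is non-zero.
\end{prop}
\begin{proof}
For $d=4$ the space $X$ has the homotopy type of the orbifold $\mathcal{M}_3\setminus\mathcal{H}_3$, where $\mathcal{H}_3$ is the hyperelliptic locus in the moduli orbifold $\mathcal{M}_3$ \cite[section 6]{Ku1}. The locus $\mathcal{H}_3$ is a smooth closed divisor, and it is $\Q$-acyclic \cite{Co,Ka1}. By the Gysin sequence, $H^6(\Gamma_3;\Q)\to H^6(X;\Q)$ is injective. This map factors through $\rho^*$, and $H^6(\Gamma_3;\Q)\cong\Q$ by E.\ Looijenga \cite{Lo}.
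\end{proof}

\section{The second homology group of $\Pi(d)$}
Di Lorenzo and Pirisi \cite{DP} proved that the cohomological Brauer group of the complex stack $[(\PP(d)\setminus D)/PGL(3)]$ is $\Z/\gcd(d,6)\Z$. For related results on linear systems, obtained by means of curves with two nodes, see \cite{HP}. We show that all of this group comes from $\Pi(d)$.

\begin{thm}\label{thm:H2}
For $d\ge4$ we have $H_2(\Pi(d);\Z)\cong\Z/\gcd(d,6)\Z$.
\end{thm}
\begin{proof}
The Picard group of the stack is the quotient of $\mathrm{Pic}^{PGL(3)}\PP(d)\cong\Z$ by the class of $D$, so it is finite. The Kummer sequence and the comparison with singular cohomology therefore identify $H^2(X;\Q/\Z)$ with the Brauer group. Hence $H_2(X)\cong\Z/\gcd(d,6)\Z$, and $H_2(\Pi(d))$ is a quotient of this group. For each prime $p$ dividing $\gcd(d,6)$ it now suffices to find a class in $H^2(\Pi(d);\Z/p\Z)$ which is non-zero on some torus.

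Suppose that $3$ divides $d$. The obstruction to lifting the structure group of $\mathcal{P}$ to $SL(3)$ lies in $H^2(X;\Z/3\Z)$. It is the restriction of the corresponding obstruction for $\mathcal{P}_M$, so it comes from $\Pi(d)$ by Lemma \ref{lem:join}. The Fermat curve is preserved by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity. These elements commute in $PGL(3)$, but their lifts to $SL(3)$ do not. The obstruction is therefore non-zero on the torus in $X$ that they define.

Suppose that $d$ is even. For a smooth curve $C$, let $H$ be the anti-invariant part of the second complex cohomology of the double cover of $\PP^2$ branched along $C$. The Euler characteristic of the cover is $6+d(d-3)$, so $\dim H=m$, which is odd. The cover is determined by $C$ up to its covering involution, and this involution acts trivially on $H\otimes\det H$. With the intersection form, the spaces $H\otimes\det H$ thus define a representation $\Pi(d)\to SO(m,\C)$.

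Near a curve with exactly two nodes, $D$ has two transverse smooth branches. Loops around them commute, and the corresponding vanishing cycles in $H$ are orthogonal. By the Picard--Lefschetz formula the two loops act on $H\otimes\det H$ by minus the reflections in these cycles. In a suitable orthonormal basis $v_1,\dots,v_m$, their lifts to the spin group are, up to scalars, the Clifford products $v_2v_3\cdots v_m$ and $v_1v_3\cdots v_m$. These anticommute, because $m$ is odd. So the pull back of the spin extension to $\Pi(d)$ is non-zero on the torus spanned by the two loops.
\end{proof}

\section{Appendix}
We recall the two characteristic classes of $\PP^2$ bundles used in section 3. Let $U$ be the standard representation of $GL(3;\C)$. Scalar matrices act trivially on $\mathrm{End}\,U$ and on $\mathrm{Sym}^3U\otimes(\det U)^{-1}$. Hence a $\PP^2$ bundle with structure group $PGL(3)$ has associated vector bundles $\mathcal{E}$ and $\mathcal{S}$, of ranks $9$ and $10$ respectively.

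\begin{dfn}
We put $\gamma_2=c_2(\mathcal{S})-3c_2(\mathcal{E})$ and $\gamma_3=c_3(\mathcal{S})$.
\end{dfn}

\begin{lem}\label{lem:app}
For the projectivization of a vector bundle of rank $3$ with Chern classes $c_1,c_2,c_3$, we have
$$\gamma_2=c_1^2-3c_2,\qquad c_1^3-3\gamma_2c_1+\gamma_3=27c_3.$$
\end{lem}
\begin{proof}
Let $x_1,x_2,x_3$ be the Chern roots, and put $y_j=3x_j-c_1$. The non-zero roots of $\mathcal{E}$ are the $x_j-x_k$ with $j\ne k$. Those of $\mathcal{S}$ are the same together with $y_1,y_2,y_3$. So $\mathcal{E}$ has no odd Chern classes, and $c_2(\mathcal{E})=-2(c_1^2-3c_2)$. We also have
$$y_1+y_2+y_3=0,\qquad y_1y_2+y_2y_3+y_3y_1=-3(c_1^2-3c_2).$$
Hence $c_2(\mathcal{S})=-5(c_1^2-3c_2)$ and $c_3(\mathcal{S})=y_1y_2y_3$. This gives the first formula. The second is the expansion of $\prod_j(c_1+y_j)=27c_3$.
\end{proof}

\end{document}
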